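\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ld}{\mathbb{L}_2}
\newcommand{\nd}[1]{\|#1\|_2}
\newcommand{\nun}[1]{\|#1\|_{\ell_1}}
\newcommand{\ninf}[1]{\|#1\|_{\ell_\infty}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\p}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\jb}{{\bar\jmath}}
\newcommand{\pen}{\mathrm{pen}}

\title{Density estimation on arbitrary dictionaries:\\ optimal oracle inequalities with leading constant one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate a square integrable density $f_0$ from an $n$-sample and a dictionary of $M$ functions. The quadratic risk of our estimate exceeds the error of the best $s$-term approximation by at most $C\Psi(s\log(eM/s)/n)$, for all $s$. Here $C$ is an absolute constant and $\Psi(t)\le t\|f_0\|_\infty$ is the part of $\int f_0^2$ carried by the highest values of $f_0$, up to probability $t$. Nothing is assumed on the Gram matrix, on $M$, or on the sup-norms of the dictionary and of $f_0$. The remainder is shown to be optimal around every density. The result extends to weighted collections of models, which answers questions of Birg\'e and of Bellec. We also prove that the adaptive Dantzig estimate does not satisfy such an inequality, and we give a variant computable by convex programming.
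\end{abstract}

\section{Introduction}
Minimizing an $\ell_1$ norm is the usual way to exploit sparsity when parameters outnumber observations. The two basic procedures are the Lasso \cite{tib} and the Dantzig selector \cite{ct}, and Bickel et al.\ \cite{brt} proved oracle inequalities for both in regression. In the density model, the Lasso was analysed by Bunea et al.\ \cite{btwb} and the Dantzig selector by Bertin, Le Pennec and Rivoirard \cite{blr}, whose main theorem we first recall.

Let $X_1,\dots,X_n$ be independent with density $f_0\in\Ld$. Let $\Upsilon=(\p_m)_{m=1,\dots,M}$ be a dictionary with $\nd{\p_m}=1$ and Gram matrix $G$, and write $f_\la=\sum_m\la_m\p_m$. The adaptive Dantzig estimate is $\hat f^D=f_{\hat\la^D}$, where $\hat\la^D$ minimizes $\nun\la$ under the constraints $|(G\la)_m-\hat\beta_m|\le\eta_{\gamma,m}$. Here $\hat\beta_m$ and $\hat\sigma_m^2$ are the sample mean and the unbiased sample variance of the $\p_m(X_i)$ and, with $\gamma>1$ and $\tau=\gamma\log M/n$,
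\[
\eta_{\gamma,m}=\sqrt{2\tilde\sigma_m^2\tau}+\tfrac23\|\p_m\|_\infty\tau,\qquad
\tilde\sigma_m^2=\hat\sigma_m^2+2\|\p_m\|_\infty\sqrt{2\hat\sigma_m^2\tau}+8\|\p_m\|_\infty^2\tau .
\]
A set $J_0\subset\{1,\dots,M\}$ of size $s\ge1$ satisfies the local assumption with constants $\kappa,\mu>0$ if
\begin{equation}\label{LA}
\forall\la\in\R^M,\qquad \nd{f_\la}\ge\kappa\|\la_{J_0}\|_{\ell_2}-\mu\big(\nun{\la_{J_0^C}}-\nun{\la_{J_0}}\big)_+ .\tag{LA}
\end{equation}
This forces $\kappa\le1$. Put $\nu=\mu\sqrt s/\kappa$. Under \eqref{LA}, and if $n\le M\le\exp(n^\delta)$ with $\delta<1$, Theorem~2 of \cite{blr} states that with probability $1-O(M^{1-\gamma/(1+\varepsilon)})$, for all $\la$ and $\beta>0$,
\begin{equation}\label{old}
\begin{split}
\nd{\hat f^D-f_0}^2\le\nd{f_\la-f_0}^2&+\beta\frac{(1+2\nu)^2}{s}\Big(\nun{\la_{J_0^C}}+\tfrac12\big(\nun{\hat\la^D}-\nun\la\big)_+\Big)^2\\
&+16s\Big(\frac1\beta+\frac1{\kappa^2}\Big)\ninf{\eta_\gamma}^2 .
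\end{split}
\end{equation}
The right hand side depends on the estimate itself. Moreover, $\ninf{\eta_\gamma}^2$ is bounded by a multiple of $\|f_0\|_\infty\log M/n$ under the further condition $\|\p_m\|_\infty^2\le c\|f_0\|_\infty n/\log M$.

Several of these restrictions have since been studied separately. In regression, the Lasso achieves leading constant one \cite{klt} and the rate $s\log(eM/s)/n$ \cite{blt} under restricted eigenvalue conditions. Exponential screening \cite{rt} achieves both with no condition on the Gram matrix, for Gaussian noise of known variance. For densities, Lerasle and Oliveira \cite{lo} allow unbounded dictionaries under coherence and fourth moment conditions, with a leading constant larger than one. Dalalyan and Tsybakov \cite{dt} reach leading constant one without coherence, under boundedness assumptions and for $\la$ in an $\ell_1$ ball fixed beforehand.

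The two works closest to ours are the following. Bellec \cite{bellec} aggregates bounded functions with prior weights and leading constant one, using a known bound on $\|f_0\|_\infty$. He asks whether an optimal and fully adaptive procedure exists for non-uniform weights. Birg\'e \cite{birge} treats any $f_0\in\Ld$ and any collection of models $S$ with metric dimensions $\bar D(S)$ and weights $\Delta(S)$. His risk bound has the form
\begin{equation}\label{birge}
C\inf_{S,z}\Big\{d^2(f_0,S)+\frac{z\max(\bar D(S),\Delta(S),\log z)}{n}+\nd{(f_0-z)_+}^2\Big\},
\end{equation}
where $d$ is the $\Ld$ distance and $C>1$. He leaves open whether $\log z$ is needed.

\subsection{Our goals and results}
Our first goal is an oracle inequality with leading constant one and no assumption beyond $f_0\in\Ld$. The noise level is measured by
\begin{equation}\label{psi}
\Psi(t)=\Psi_{f_0}(t)=\sup\Big\{\int wf_0^2:\ 0\le w\le1,\ \int wf_0\le t\Big\},\qquad t\ge0.
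\end{equation}
For every dictionary, we build an estimate such that, for every $f_0\in\Ld$,
\begin{equation}\label{head}
\E\nd{\hat f-f_0}^2\le\min_{1\le s\le M}\Big\{\min_{\|\la\|_{\ell_0}\le s}\nd{f_\la-f_0}^2+C\,\Psi\Big(\frac{s\log(eM/s)}{n}\Big)\Big\}.
\end{equation}
If $f_0$ is bounded, the remainder is at most $C\|f_0\|_\infty s\log(eM/s)/n$, and $\|f_0\|_\infty$ need not be known. Theorem~\ref{dico} gives the full statement, in the form of \eqref{old} and with large probability. It follows from a result on general models, Theorem~\ref{main}, which removes from \eqref{birge} both the constant in front of the bias and the term $\log z$, and answers Bellec's question.

Our second goal is to show that this is the right statement. The remainder in \eqref{head} is optimal, up to an absolute constant, around each fixed density (Theorem~\ref{lower}). The change of estimate is also necessary, since \eqref{old} becomes false for $\hat f^D$ when the term containing $\hat\la^D$ is deleted (Proposition~\ref{counter}).

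The estimate in \eqref{head} is a theoretical one, and our constants are large. When \eqref{LA} holds, Theorem~\ref{lasso} gives a substitute that only requires convex programs.

\subsection{Outlines}
The estimate is constructed in Section~\ref{def}, and its oracle inequalities are stated in Section~\ref{results}. Section~\ref{conn} returns to $\ell_1$ procedures and Section~\ref{opt} gives the lower bounds. All proofs are gathered in Section~\ref{proofs}.

\section{The estimator of the density $f_0$}\label{def}
The reference measure is any $\sigma$-finite measure for which $\Ld$ is separable. In Proposition~\ref{counter} and Theorem~\ref{lower} it is the Lebesgue measure on $\R$. The letter $C$ denotes absolute constants, and minimizers are chosen measurably. For a real random variable $Y$ and $p\ge1$ we set $[Y]_p=(\E Y_+^p)^{1/p}$. This quantity is subadditive in $Y$ and nondecreasing in $p$, and
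\begin{equation}\label{markov}
\E Y\le[Y]_p,\qquad \P(Y>e[Y]_p)\le e^{-p}.
\end{equation}

The function $\Psi$ is concave, nondecreasing, and positive on $(0,\infty)$. We shall often use that
\begin{equation}\label{concave}
\Psi(at)\le a\Psi(t)\quad(a\ge1),\qquad \Psi(t)=\nd{f_0}^2\quad(t\ge1).
\end{equation}
H\"older's inequality and the pointwise bound $f_0^2\le2zf_0+(f_0-z)_+^2$ give, for $a>2$ and $z\ge0$,
\begin{equation}\label{psibounds}
\Psi(t)\le t\|f_0\|_\infty,\qquad \Psi(t)\le\|f_0\|_a^{\frac a{a-1}}t^{\frac{a-2}{a-1}},\qquad \Psi(t)\le2zt+\nd{(f_0-z)_+}^2 .
\end{equation}

\subsection{Estimation of scalar products}
We split the data into three disjoint subsamples of size $n'=\lfloor n/3\rfloor$. Given one of them and an integer $k\le n'$, we form $k$ disjoint blocks of $\lfloor n'/k\rfloor$ observations. We let $T_k(u)$ be the median of the $k$ block means of $u$, taken as the midpoint of the two central values when $k$ is even. For $k>n'$ we set $T_k=0$. The map $T_k$ is odd and positively homogeneous. This is the median-of-means estimate of $\langle f_0,u\rangle$ used in \cite{lo}; see \cite{lm} for uniform bounds under a variance assumption. In our setting $u(X_1)$ may have infinite variance.

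\begin{Th}\label{conc}
Let $p\ge1$. For $j\ge0$, let $k_j\ge8p+4j$ be an integer and let $\mathcal V_j$ be a family of at most $e^{k_j/4}$ linear subspaces of $\Ld$, each of dimension at most $k_j/4$. Set
\[
Z_j=\sup\big\{|T_{k_j}(u)-\langle f_0,u\rangle|:\ u\in V,\ V\in\mathcal V_j,\ \nd u\le1\big\},\qquad
W=\sup_{j\ge0}\frac{Z_j}{\sqrt{\Psi(k_j/n)}} .
\]
Then $[W]_p\le C$.
\end{Th}

\subsection{The aggregation step}
For a nonempty $F\subset\Ld$, let $e^{D(F)}$ be the largest cardinality of a subset of $F$ that, for some $r>0$, lies in a closed ball of radius $r$ and has mutual distances larger than $r/2$. We call $D(F)$ the dimension of $F$. Clearly
\[
D(F)\le\log|F|,\qquad e^{D(\bigcup_i F_i)}\le\sum_ie^{D(F_i)}.
\]
By comparing volumes, $D(F)\le d\log5\le2d$ when $F$ lies in a linear space of dimension $d$. In \cite{birge}, $F$ has metric dimension $\bar D$ if, for each $\eta$, some $\eta$-net of $F$ has at most $e^{\bar Dx^2}$ points in every open ball of radius $x\eta$, for $x\ge2$. Taking $\eta=r/4$ and $x=6$ gives $D(F)\le36\bar D$.

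Fix an integer $K\ge1$ and a subsample. Replacing $F$ by a dense subset, we assume that $F=\{g_1,g_2,\dots\}$ is finite or countable, with distinct $g_i$. For $l\in\mathbb Z$, we go through the list and keep $g_i$ when its distance to each point already kept exceeds $2^l$. If $g$ is kept, we put $\pi_lg=g$. Otherwise $\pi_lg$ is the first kept point within distance $2^l$ of $g$. For each $g$, we have $\pi_lg=g$ when $l$ is small enough.

Let $k_d=24(d+1)K$. If $2^{l-1}<\nd{g-g'}\le2^l$, we estimate $\langle f_0,g-g'\rangle$ by the finite sum
\begin{equation}\label{U}
U(g,g')=T_{k_0}(\pi_lg-\pi_lg')+\sum_{d\ge1}\Big(T_{k_d}(\pi_{l-d}g-\pi_{l-d+1}g)-T_{k_d}(\pi_{l-d}g'-\pi_{l-d+1}g')\Big),
\end{equation}
and we set $U(g,g)=0$. Thus $U$ is antisymmetric. For a probability vector $\theta$ on $\{g_1,\dots,g_N\}$, write $g_\theta=\sum_g\theta_gg$ and $\pen(\theta)=\sum_g\theta_g\nd{g-g_\theta}^2$, and define
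\[
\Phi(\theta,g')=\sum_g\theta_g\big(\nd g^2-\nd{g'}^2-2U(g,g')\big)+\tfrac12\nd{g_\theta-g'}^2-\tfrac12\pen(\theta).
\]
Let $f^{(N)}=g_{\hat\theta}$, where $\hat\theta$ minimizes $\max_{i\le N}\Phi(\theta,g_i)$. If $F$ is finite, the aggregate is $\A_K(F)=f^{(|F|)}$. Otherwise $\A_K(F)$ is the element of smallest norm of $\bigcap_N\overline{\mathrm{conv}}\{f^{(N')}:N'\ge N\}$, or $0$ if this set is empty.

The criterion $\Phi$ is a pairwise form of $Q$-aggregation \cite{drz,bellec}. Chaining robust estimates as in \eqref{U} is an idea found in Bartl and Mendelson \cite{bm}.

\begin{Prop}\label{agg}
If $D(F)\le K$, then $\big[\nd{\A_K(F)-f_0}^2-d^2(f_0,F)\big]_K\le C\,\Psi(K/n)$.
\end{Prop}

\subsection{The three steps}
Let $\mathcal S$ be a finite or countable collection of nonempty subsets of $\Ld$, called models, with $D(S)<\infty$. Each model has a weight $\Delta(S)\ge0$, and $\sum_Se^{-\Delta(S)}\le1$. Fix an integer $q\ge1$, which sets the confidence level. Put $K_j=2^jq$, and let $\jb$ be the first $j\ge0$ such that $K_j\ge n$.
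\begin{enumerate}
\item For $0\le j\le\jb$, let $F_j$ be the union of $\{0\}$ and of the models with $D(S)+\Delta(S)\le K_j$. With the first subsample, compute $\hat f_j=\A_{2K_j}(F_j)$. Let $V_j=\mathrm{span}(\hat f_0,\dots,\hat f_j)$, with orthogonal projection $P_j$.
\item With the second subsample, let $h_j$ minimize over $h\in V_j$ the Dantzig-type criterion
\[
\sup_{u\in V_j,\ \nd u\le1}|\langle h,u\rangle-T_{16K_j}(u)| .
\]
Put $\delta_j=\max_{i\le i'\le j}\nd{P_ih_{i'}-h_i}$. Let $\hat h$ be the element of $V_\jb$ of smallest norm such that
\begin{equation}\label{glue}
\forall j\le\jb,\qquad\nd{P_j\hat h-h_j}\le5\delta_j .
\end{equation}
Lemma~\ref{gluing} shows that these constraints are always compatible.
\item Let $\G=\{0,P_0\hat h,\dots,P_\jb\hat h\}$. With the third subsample, compute $\hat f=\A_{3q}(\G)$.
\end{enumerate}
Let us explain the role of Step 2. We cannot penalize the level $j$, because a penalty would require $\Psi$. Aggregating the $\hat f_j$ directly would add $\log(\jb+1)$ to the complexity of every model. Step 2 replaces them by nested projections of one function, and such a set has dimension less than $3$ whatever its size. The low complexity of nested families is familiar from ordered smoothers \cite{kneip}, and the comparisons defining $\delta_j$ are in the spirit of Lepski's method.

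\section{Results for the estimator}\label{results}
\subsection{The main result for general models}
\begin{Th}\label{main}
For every $n\ge1$, every density $f_0\in\Ld$ and every $S\in\mathcal S$,
\[
\big[\nd{\hat f-f_0}^2-d^2(f_0,S)\big]_q\le C\,\Psi\Big(\frac{D(S)+\Delta(S)+q}{n}\Big).
\]
Consequently, in expectation and also with probability at least $1-e^{-q}$,
\[
\nd{\hat f-f_0}^2\le\inf_{S\in\mathcal S}\Big\{d^2(f_0,S)+C\,\Psi\Big(\frac{D(S)+\Delta(S)+q}{n}\Big)\Big\}.
\]
\end{Th}
With $q=1$, the last bound in \eqref{psibounds} yields
\[
\E\nd{\hat f-f_0}^2\le\inf_{S,\,z\ge0}\Big\{d^2(f_0,S)+C\Big(\frac{z(\bar D(S)+\Delta(S)+1)}n+\nd{(f_0-z)_+}^2\Big)\Big\}.
\]
So the term $\log z$ in \eqref{birge} is unnecessary, and the bias needs no multiplicative constant.

For models reduced to points $u_i\in\Ld$ with prior probabilities $w_i$, we obtain
\[
\nd{\hat f-f_0}^2\le\inf_i\Big\{\nd{u_i-f_0}^2+C\|f_0\|_\infty\frac{\log(1/w_i)+q}{n}\Big\}.
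\]
The estimate uses no bound on $f_0$, and the $u_i$ may be unbounded. This answers the question of \cite{bellec}, in expectation and at each prescribed confidence level. As is usual with median-of-means, that level enters the construction.

\subsection{Results for dictionaries}
For a nonempty $J\subset\{1,\dots,M\}$, we take the model $S_J=\mathrm{span}(\p_m:m\in J)$ with weight $|J|\log(eM/|J|)+|J|$. We add the span of $\Upsilon$, of dimension $R$, with weight $1$. Since $\binom Ms\le(eM/s)^s$, the sum of the $e^{-\Delta(S)}$ is at most $(e-1)^{-1}+e^{-1}<1$. Set
\[
\chi(s)=\min\{R,\ s\log(eM/s)\},\qquad 1\le s\le M.
\]
\begin{Th}\label{dico}
For all $n$, $M$, $\Upsilon$ and every density $f_0\in\Ld$, in expectation and also with probability at least $1-e^{-q}$,
\begin{equation}\label{new}
\nd{\hat f-f_0}^2\le\inf_{\la,\,J_0,\,\beta}\Big\{\nd{f_\la-f_0}^2+\beta\frac{\nun{\la_{J_0^C}}^2}{|J_0|}+C\Big(1+\frac1\beta\Big)\Psi\Big(\frac{\chi(|J_0|)+q}{n}\Big)\Big\},
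\end{equation}
where the infimum is over $\la\in\R^M$, nonempty $J_0\subset\{1,\dots,M\}$ and $\beta>0$.
\end{Th}
Taking $q=1$, $\la$ supported by $J_0$ and $\beta\to\infty$ gives \eqref{head}. The choice $q=\lceil(\gamma-1)\log M\rceil$ gives the confidence level of \eqref{old}.

For every dictionary, \eqref{new} has the form that \eqref{old} would take in the ideal case $\kappa=1$, $\mu=0$. The term containing $\hat\la^D$ has disappeared, and $s\log M$ is replaced by $\chi(s)+q$. Up to absolute constants, \eqref{new} therefore implies the bounds of Corollaries 1 and 2 of \cite{blr}. It does so without \eqref{LA} or its global versions, without conditions on $\|\p_m\|_\infty$ or $M$, and without requiring $\la$ to satisfy the Dantzig constraint.

One comparison can go the other way. The weights $\eta_{\gamma,m}$ follow the variances of the individual $\p_m(X_1)$. For particular dictionaries, such as a trigonometric basis with a very peaked density, $s\ninf{\eta_\gamma}^2$ may be smaller than our remainder. Theorem~\ref{lower} shows that no such gain is possible for all dictionaries.

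\section{Connections with the Dantzig and Lasso estimates}\label{conn}
One could hope that the term $(\nun{\hat\la^D}-\nun\la)_+$ in \eqref{old} is an artefact of the proof. It is not, even for bounded and well conditioned dictionaries.

\begin{Prop}\label{counter}
Let $\gamma>1$. For $n$ large, there exist a density $f_0\le2$ on $[0,1]$ and a dictionary of size $M=n$ with the following properties. We have $\|\p_m\|_\infty\le5/3$, the eigenvalues of $G$ lie in $[1/20,2]$, and \eqref{LA} holds for $J_0=\{1\}$ with $\kappa=1$ and any $\mu>0$. Moreover $\nd{\p_1-f_0}^2\ge(\log n)^{3/2}/n$ and, with probability tending to $1$,
\[
\nd{\hat f^D-f_0}^2\ge1.01\,\nd{\p_1-f_0}^2 .
\]
\end{Prop}
Here $\ninf{\eta_\gamma}^2=O(\log n/n)$. So no constant in front of the last term of \eqref{old} can make up for deleting the term in $\hat\la^D$.

We now give a tractable estimate. With the first subsample, compute $\tilde\beta_m=T_k(\p_m)$ for $k=16q+\lceil4\log M\rceil$. As in \cite{lo}, consider the Lasso criterion
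\begin{equation}\label{crit}
\nd{f_\la}^2-2\sum_m\la_m\tilde\beta_m+2\eta\nun\la .
\end{equation}
Let $\G^L$ consist of $0$ and of the functions $f_{\hat\la}$, where $\hat\la$ minimizes \eqref{crit} for $\eta=2^{-i}\ninf{\tilde\beta}$ and $0\le i\le\lceil\log_2n\rceil$. Values of $\eta$ for which no minimizer exists are discarded. With the second subsample, compute $\hat f^L=\A_K(\G^L)$ for $K=q+\lceil\log(2+\log_2n)\rceil$. Besides medians, this requires $O(\log n)$ convex programs.

\begin{Th}\label{lasso}
Assume that $M\ge\log n$. For every density $f_0\in\Ld$, every $J_0$ of size $s$ satisfying \eqref{LA}, and all $\la\in\R^M$ and $\beta>0$, in expectation and also with probability at least $1-e^{-q}$,
\[
\nd{\hat f^L-f_0}^2\le\nd{f_\la-f_0}^2+\beta\frac{(1+2\nu)^2}{s}\nun{\la_{J_0^C}}^2+Cs\Big(\frac1\beta+\frac{(1+2\nu)^2}{\kappa^2}\Big)\Psi\Big(\frac{\log M+q}{n}\Big).
\]
\end{Th}
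Compared with \eqref{old}, the bound is deterministic and no sup-norm of the dictionary appears. The price is the factor $(1+2\nu)^2$ in the last term. The estimate uses none of $J_0$, $\kappa$ and $\mu$.

\section{The optimality issue}\label{opt}
Given a density $f\in\Ld(\R)$, let $\mathcal N(f)$ be the set of densities $f_0$ with $f/2\le f_0\le3f/2$. By \eqref{psi} and \eqref{concave}, $\Psi_{f_0}\le\frac92\Psi_f$ on $\mathcal N(f)$.

\begin{Th}\label{lower}
Let $f\in\Ld(\R)$ be any density and let $n\ge1$.
\begin{enumerate}
\item For $2\le s\le M$, there is an orthonormal dictionary of size $M$ such that every estimate $\tilde f$ satisfies, for some $f_0=f_\la\in\mathcal N(f)$ with $\|\la\|_{\ell_0}\le s$,
\[
\E\nd{\tilde f-f_0}^2\ge\frac1{400}\Psi_f\Big(\frac{s\log(eM/s)}n\Big).
\]
\item For $q\ge1$, there are two densities in $\mathcal N(f)$ such that every estimate $\tilde f$ satisfies, when $f_0$ is one of them,
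\[
\P\big(\nd{\tilde f-f_0}^2\ge\tfrac14\Psi_f(q/n)\big)\ge\tfrac14e^{-q}.
\]
\end{enumerate}
\end{Th}
Thus the function $\Psi$, the complexity $s\log(eM/s)$ and the deviation term $q$ in Theorem~\ref{dico} all have the right order, whether or not $f$ is bounded.

\section{Proofs}\label{proofs}
\subsection{Proof of Theorem \ref{conc}}
Let $\bar u$ be the mean of $u\in\Ld$ over a block of $N$ observations, and let $t=1/N$. We first show that
\begin{equation}\label{first}
\E|\bar u-\langle f_0,u\rangle|\le\rho\nd u,\qquad\text{with }\rho=3\sqrt{\Psi(t)} .
\end{equation}
Let $z$ be the smallest nonnegative number such that $A=\{f_0>z\}$ has probability at most $t$. Then $\int_Af_0^2\le\Psi(t)$. Also $\P(f_0(X_1)\ge z)\ge t$, so taking $w$ proportional to $\ind_{\{f_0\ge z\}}$ in \eqref{psi} gives $zt\le\Psi(t)$. The part $u\ind_A$ contributes to \eqref{first} at most $2\int_A|u|f_0\le2\nd u\sqrt{\Psi(t)}$. The block mean of $u\ind_{A^C}$ has variance at most $tz\nd u^2\le\Psi(t)\nd u^2$. This proves \eqref{first}.

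We next use a sample compression argument. Fix $k=k_j\le n'$ and $V\in\mathcal V_j$, and let $N=\lfloor n'/k\rfloor$. For each block $b$, let $\zeta_b\in V$ represent the linear form $u\mapsto\bar u-\langle f_0,u\rangle$ on $V$. The $\zeta_b$ are independent.

Let $x\ge1$, and suppose that $|T_k(u)-\langle f_0,u\rangle|>x\rho$ for some $u\in V$ with $\nd u\le1$. After a change of sign, there is a set $B$ of at least $k/2$ blocks such that $\langle\zeta_b,u\rangle\ge x\rho$ for all $b\in B$. For a set $I$ of blocks, let $u_I$ be the point of smallest norm of the polyhedron
\[
\{v\in V:\ \langle\zeta_b,v\rangle\ge x\rho\text{ for all }b\in I\},
\]
with $u_I=0$ if it is empty. Then $\nd{u_B}\le1$. By the Karush--Kuhn--Tucker conditions, $u_B$ is a nonnegative combination of vectors $\zeta_b$ whose constraints are active. By Carath\'eodory's theorem for cones, a set $I\subset B$ of at most $\dim V\le k/4$ of them suffices. The same optimality conditions then show that $u_B=u_I$.

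For a fixed pair $I\subset B$, the vector $u_I$ is independent of $(\zeta_b)_{b\notin I}$. By \eqref{first} and Markov's inequality, the probability that $\nd{u_I}\le1$ and $\langle\zeta_b,u_I\rangle\ge x\rho$ for all $b\in B\setminus I$ is at most $x^{-|B\setminus I|}\le x^{-k/4}$. There are at most $3^k$ pairs and $e^{k/4}$ spaces, so
\[
\P(Z_j>x\rho)\le(81e/x)^{k/4}.
\]
Since $N\ge n/(10k)$, we have $\rho\le3\sqrt{10\Psi(k/n)}$. With $c=2100$, we deduce that
\[
\P\big(Z_j>cy\sqrt{\Psi(k_j/n)}\big)\le y^{-k_j/4}\le y^{-2p-j},\qquad y\ge1.
\]
This also holds when $k_j>n'$, because then $k_j>n/3$ and $Z_j^2\le\nd{f_0}^2\le3\Psi(k_j/n)$. Summing over $j$ gives $\P(W>cy)\le2y^{-2p}$ for $y\ge2$. Hence $\E(W/c)^p\le2^p+2^{1-p}\le3^p$. \qed

\subsection{Proof of Proposition \ref{agg}}
Fix $g^*\in F$ and set
\[
\xi(g)=U(g,g^*)-\langle f_0,g-g^*\rangle,\qquad \Gamma=\sup_{g\in F}\big\{2\xi(g)-\tfrac12\nd{g-g^*}^2\big\}\ge0.
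\]
Since $g^*$ is arbitrary, it suffices to prove the next two lemmas.

\begin{Lemma}\label{det}
If $\Gamma<\infty$, then $\nd{\A_K(F)-f_0}^2\le\nd{g^*-f_0}^2+\Gamma$.
\end{Lemma}
\begin{proof}
Take $N$ such that $g^*\in\{g_1,\dots,g_N\}$. As $-\pen(\theta)=\nd{g_\theta}^2-\sum_g\theta_g\nd g^2$, the function $\Phi(\cdot,g')$ is convex and continuous. The antisymmetry of $U$ gives $\sum_{g'}\theta_{g'}\Phi(\theta,g')=0$. By the minimax theorem,
\[
\min_\theta\max_{g'}\Phi(\theta,g')=\max_{\theta'}\min_\theta\sum_{g'}\theta'_{g'}\Phi(\theta,g')\le0 .
\]
Hence $\Phi(\hat\theta,g^*)\le0$. For any $v\in\Ld$ we have $\sum_g\theta_g\nd{g-v}^2=\nd{g_\theta-v}^2+\pen(\theta)$. Using this identity with $v=f_0$ and then with $v=g^*$, we get
\begin{align*}
\nd{f^{(N)}-f_0}^2-\nd{g^*-f_0}^2
&=\sum_g\hat\theta_g\big(\nd g^2-\nd{g^*}^2-2U(g,g^*)+2\xi(g)\big)-\pen(\hat\theta)\\
&=\Phi(\hat\theta,g^*)+\sum_g\hat\theta_g\big(2\xi(g)-\tfrac12\nd{g-g^*}^2\big)\le\Gamma .
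\end{align*}
This settles the finite case. In the infinite case, the sets $\overline{\mathrm{conv}}\{f^{(N')}:N'\ge N\}$ decrease, and for $N$ large they lie in the closed ball with centre $f_0$ and squared radius $\nd{g^*-f_0}^2+\Gamma$. They are then weakly compact, so their intersection is a nonempty subset of this ball.
\end{proof}

\begin{Lemma}
If $D(F)\le K$, then $[\Gamma]_K\le C\rho^2$, where $\rho^2=\Psi(K/n)$.
\end{Lemma}
\begin{proof}
By induction on $i$, the intersection of $F$ with a closed ball of radius $r$ is covered by at most $e^{iK}$ closed balls of radius $2^{-i}r$. Fix $l\in\mathbb Z$, and let $g$ range over the points of $F$ with $\nd{g-g^*}\le2^l$. For $d\ge0$, the points $\pi_{l-d}g$ lie within $2^{l+1}$ of $g^*$, and distinct ones are more than $2^{l-d}$ apart. So there are at most $e^{(d+2)K}$ of them.

Let $\mathcal V_0$ be the family of the spans of the vectors $\pi_lg-\pi_lg^*$. For $d\ge1$, let $\mathcal V_d$ be the family of the spans of the vectors $\pi_{l-d}g-\pi_{l-d+1}g$. Then $|\mathcal V_d|\le e^{(2d+3)K}\le e^{k_d/4}$, and the vectors of rank $d$ have norm at most $3\cdot2^{l-d}$. Theorem~\ref{conc} applies with $p=3K$ and yields a variable $W_l$ with $[W_l]_{3K}\le C$.

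If $T_{k_d}$ is replaced by $\langle f_0,\cdot\rangle$ in \eqref{U}, the sum telescopes to $\langle f_0,g-g'\rangle$. Therefore, when $2^{l-1}<\nd{g-g^*}\le2^l$, we have by \eqref{concave}
\[
2|\xi(g)|\le12\,W_l\sum_{d\ge0}2^{l-d}\sqrt{24(d+1)}\,\rho=2^l\rho Y_l,\qquad\text{with }[Y_l]_{3K}\le C .
\]
It follows that $\Gamma\le\sum_l(2^l\rho Y_l-4^l/8)_+$. A term of this sum vanishes unless $8\rho Y_l2^{-l}>1$, so
\[
\Gamma\le\sum_{l:\,2^l\le\rho}2^l\rho Y_l+\sum_{l:\,2^l>\rho}64\rho^32^{-l}Y_l^3 .
\]
Minkowski's inequality gives $[\Gamma]_K\le2\rho^2\sup_l[Y_l]_K+128\rho^2\sup_l[Y_l]_{3K}^3\le C\rho^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first check that Step 2 is well defined.
\begin{Lemma}\label{gluing}
For any $h_j\in V_j$, $0\le j\le\jb$, some $h\in V_\jb$ satisfies $\nd{P_jh-h_j}\le5\delta_j$ for all $j$.
\end{Lemma}
\begin{proof}
The sequence $(\delta_j)$ is nondecreasing. Set $P_{-1}=0$, $h_{-1}=0$, $\delta_{-1}=0$ and $j_0=\jb$. Given $j_t\ge0$, let $j_{t+1}$ be the largest $j\ge0$ with $\delta_j<\delta_{j_t}/2$. If there is none, put $j_{t+1}=-1$ and stop. Define
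\[
h=\sum_t(P_{j_t}-P_{j_{t+1}})h_{j_t}.
\]
Let $a=j_t$, $b=j_{t+1}$ and $b<j\le a$. Then $2\delta_b\le\delta_a\le2\delta_j$, and
\[
P_jh-h_j=(P_j-P_b)(P_jh_a-h_j)+(P_bh-h_b)+(h_b-P_bh_j).
\]
The first term has norm at most $\delta_a$ and vanishes for $j=a$. The third has norm at most $\delta_j$. Taking $j=a$, a backward induction on $t$ gives $\nd{P_ah-h_a}\le2\delta_b+\delta_a\le2\delta_a$. For general $j$ we obtain $\nd{P_jh-h_j}\le\delta_a+2\delta_b+\delta_j\le5\delta_j$.
\end{proof}

We now bound the loss incurred at each step.

\emph{Step 1.} We have $e^{D(F_j)}\le1+e^{K_j}\sum_Se^{-\Delta(S)}\le e^{2K_j}$. Since $2K_j\ge q$, Proposition~\ref{agg} gives
\begin{equation}\label{s1}
\big[\nd{\hat f_j-f_0}^2-d^2(f_0,F_j)\big]_q\le C\Psi(K_j/n).
\end{equation}

\emph{Step 2.} We condition on the first subsample. As $\dim V_j\le j+1$, Theorem~\ref{conc} applies with $p=2q$, $k_j=16K_j$ and $\mathcal V_j=\{V_j\}$. The criterion of Step 2 equals $Z_j$ at $P_jf_0$, so it is at most $Z_j$ at $h_j$. Hence $\nd{h_j-P_jf_0}\le2Z_j$ and $\delta_j\le4\max_{i\le j}Z_i$. By \eqref{glue},
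\[
\nd{P_j(\hat h-f_0)}\le22\max_{i\le j}Z_i\le22\,W\sqrt{\Psi(16K_j/n)} .
\]
Since $\hat f_j\in V_j$, Pythagoras' theorem gives $\nd{P_j\hat h-f_0}^2\le\nd{\hat f_j-f_0}^2+\nd{P_j(\hat h-f_0)}^2$. Thus
\begin{equation}\label{s2}
\big[\nd{P_j\hat h-f_0}^2-\nd{\hat f_j-f_0}^2\big]_q\le C\Psi(K_j/n).
\end{equation}

\emph{Step 3.} The projections are nested, so $\nd{g-g'}^2=\big|\nd g^2-\nd{g'}^2\big|$ for all $g,g'\in\G$. Consider points of $\G$ that lie in a ball of radius $r$ and have mutual distances larger than $r/2$. Their squared norms lie in an interval of length $4r^2$ and are more than $r^2/4$ apart. Hence $D(\G)\le\log16<3$. We apply Proposition~\ref{agg} conditionally on the first two subsamples and obtain
\begin{equation}\label{s3}
\big[\nd{\hat f-f_0}^2-d^2(f_0,\G)\big]_q\le C\Psi(q/n).
\end{equation}

Let $S\in\mathcal S$ and $c=D(S)+\Delta(S)$. If $c\le K_\jb$, take the smallest $j$ with $c\le K_j$. Then $S\subset F_j$, $P_j\hat h\in\G$ and $K_j\le2(c+q)$, and we add \eqref{s1}, \eqref{s2} and \eqref{s3}. If $c>K_\jb\ge n$, then $d^2(f_0,\G)\le\nd{f_0}^2=\Psi((c+q)/n)$, and \eqref{s3} suffices. This proves the first assertion. The second follows from \eqref{markov}, applied along a sequence of models approaching the deterministic infimum. \qed

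\subsection{Proof of Theorem \ref{dico}}
We use Maurey's sampling argument. Fix $\la$, $J_0$ and $\beta$, and put $s=|J_0|$, $t=\lceil s/\beta\rceil$ and $L=\nun{\la_{J_0^C}}$. If $L>0$, let $Y_1,\dots,Y_t$ be independent and equal to $L\,\mathrm{sign}(\la_m)\p_m$ with probability $|\la_m|/L$, for $m\notin J_0$. If $L=0$, let $Y_i=0$. Then
\[
\E\Big\|f_{\la_{J_0}}+\frac1t\sum_{i=1}^tY_i-f_0\Big\|_2^2\le\nd{f_\la-f_0}^2+\frac{L^2}t\le\nd{f_\la-f_0}^2+\beta\frac{L^2}s .
\]
So the right hand side bounds $d^2(f_0,S_J)$ for some $J$ with $s\le|J|\le s+t\le(2+1/\beta)s$. It also bounds the squared distance from $f_0$ to the span of $\Upsilon$. For $S_J$ we have
\[
D+\Delta\le4|J|\log(eM/|J|)\le4(2+1/\beta)s\log(eM/s),
\]
and for the span of $\Upsilon$ we have $D+\Delta\le3R$. Theorem~\ref{main} and \eqref{concave} give the result. \qed

\subsection{Proof of Proposition \ref{counter}}
Let $w_0=1,w_1,w_2,\dots$ be the Walsh system of $[0,1]$, which is orthonormal and takes the values $\pm1$. Put $N=\lfloor\sqrt{\log n}\rfloor$ and $\eta=\sqrt{2\gamma\log n/n}$. For $1\le i\le N$, write $(x_i,y_i,z_i)=(w_{3i-2},w_{3i-1},w_{3i})$. The dictionary is $w_0,\dots,w_{n-1}$, with each $z_i$ replaced by $\psi_i=(2x_i+2y_i+z_i)/3$, so that $\p_1=1$. Set
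\[
f_0=1+\eta\sum_{i=1}^Nv_i,\qquad v_i=\tfrac32x_i+\tfrac32y_i-6z_i .
\]
For $n$ large this is a density, and $\|f_0-1\|_\infty\to0$. We have $\langle v_i,\psi_i\rangle=0$ and $\nd{\p_1-f_0}^2=\frac{81}2N\eta^2$. The matrix $G$ is block diagonal with eigenvalues $1$ and $1\pm2\sqrt2/3$. Assumption \eqref{LA} holds because $\p_1$ is orthogonal to the other functions.

The Dantzig program splits along the blocks of $G$. Fix $0<\varepsilon\le1/20$. Since $N=o(\log n)$, Chebyshev's inequality and a union bound over the $3N$ functions $x_i,y_i,\psi_i$ show that, with probability tending to $1$,
\[
|\hat\beta_m-\langle f_0,\p_m\rangle|\le\varepsilon\eta\quad\text{and}\quad|\eta_{\gamma,m}-\eta|\le\varepsilon\eta
\]
for all of them. The second bound uses that their variances tend to $1$.

On this event, write the coefficients of $x_i,y_i,\psi_i$ as $\eta(a,b,c)$. The constraints require $a+\frac23c$, $b+\frac23c$ and $\frac23(a+b)+c$ to lie in three intervals, whose endpoints are within $2\varepsilon$ of those of $[\frac12,\frac52]$, $[\frac12,\frac52]$ and $[-1,1]$. The point $(0,0,\frac34+3\varepsilon)$ is feasible. Adding the first two constraints shows that every feasible point satisfies $\frac34(a+b)+c\ge\frac34-3\varepsilon$. A minimizer of $|a|+|b|+|c|$ therefore satisfies $|a|+|b|\le24\varepsilon$ and $c=\frac34+O(\varepsilon)$.

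The blocks span orthogonal spaces, so
\[
\nd{\hat f^D-f_0}^2\ge\eta^2\sum_{i=1}^N\big(\nd{\tfrac34\psi_i-v_i}^2-C\varepsilon\big)=N\eta^2\big(\tfrac{81}2+\tfrac9{16}-C\varepsilon\big).
\]
The ratio to $\nd{\p_1-f_0}^2$ is at least $73/72-C\varepsilon$, which exceeds $1.01$ for $\varepsilon$ small. \qed

\subsection{Proof of Theorem \ref{lasso}}
Let $Z=\max_m|\tilde\beta_m-\langle f_0,\p_m\rangle|$ and $\rho^2=\Psi(k/n)$. By Theorem~\ref{conc}, $[Z]_{2q}\le C\rho$. Put $\eta^*=(1+2\nu)(Z+\rho)$. For $\eta\ge\eta^*$ we have $\eta>Z$, so the criterion \eqref{crit} is coercive and has a minimizer $\hat\la$.

We claim that $f_{\hat\la}\in\G^L$ for some $\eta\in[\eta^*,2\eta^*]$ and some minimizer $\hat\la$. If $\eta^*\ge\ninf{\tilde\beta}$, take $\eta=\eta^*$ and $\hat\la=0$. Otherwise, note that $\nd{f_0}^2\le n\rho^2$ by \eqref{concave}. The smallest grid point is then at most $(\nd{f_0}+Z)/n\le\eta^*$, so the grid meets $[\eta^*,2\eta^*]$.

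For this $\eta$ we argue as in \cite{klt}. Write
\[
x=\nd{f_{\hat\la}-f_\la},\quad u=\nun{(\hat\la-\la)_{J_0}},\quad v=\nun{(\hat\la-\la)_{J_0^C}},\quad L=\nun{\la_{J_0^C}}.
\]
By convexity, the value of \eqref{crit} at $\la$ exceeds its minimum by at least $x^2$. Hence
\begin{align*}
\nd{f_{\hat\la}-f_0}^2-\nd{f_\la-f_0}^2+x^2&\le2Z(u+v)+2\eta(u-v+2L)\\
&=4Zu+2(\eta-Z)(u-v)+4\eta L .
\end{align*}
Assumption \eqref{LA} gives $u\le\sqrt s\,x/\kappa+\nu(v-u)_+$. If $v\le u$, the sum of the first two terms is at most $4\eta u\le4\eta\sqrt s\,x/\kappa$. If $v>u$, it is at most $4Z\sqrt s\,x/\kappa$, because $\eta-Z\ge2\nu Z$. Maximizing over $x$, we get
\[
d^2(f_0,\G^L)-\nd{f_\la-f_0}^2\le4\eta L+\frac{4s\eta^2}{\kappa^2}\le\beta\frac{(1+2\nu)^2}sL^2+16s\Big(\frac1\beta+\frac{(1+2\nu)^2}{\kappa^2}\Big)(Z+\rho)^2 .
\]
Finally, $D(\G^L)\le\log|\G^L|\le K\le C(\log M+q)$. Conditionally on the first subsample, Proposition~\ref{agg} gives $[\nd{\hat f^L-f_0}^2-d^2(f_0,\G^L)]_q\le C\Psi((\log M+q)/n)$. Since $\kappa\le1$, this term is absorbed by the last one, and \eqref{markov} concludes. \qed

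\subsection{Proof of Theorem \ref{lower}}
For $0<t\le1$, there is a set $A$ with $\int_Af=t$ and $\int_Af^2=\Psi_f(t)$: take $A$ between $\{f>z\}$ and $\{f\ge z\}$ for a suitable $z$. By Lyapunov's convexity theorem, $A$ can be cut into any finite number of cells that all have the same $\int f$ and the same $\int f^2$.

\emph{First part.} Let $s'=s-1$, $N=\lfloor(M-1)/s'\rfloor$ and $t=\min\{1,s'\log(2N)/n\}$. Cut $A$ into cells indexed by $(i,\epsilon)\in\{1,\dots,s'\}\times\{-1,1\}^N$. For $l\le N$, let $r_{il}$ be equal to $\epsilon_l$ on each cell $(i,\epsilon)$ and to $0$ elsewhere. The functions $f$ and $fr_{il}$ are orthogonal, $\int fr_{il}=0$, and $\nd{fr_{il}}^2=\Psi_f(t)/s'$. We normalize these functions and complete them into an orthonormal dictionary of size $M$.

Let $\omega_1,\dots,\omega_{s'}$ be independent, with $\omega_i$ uniform on $\{\pm r_{il}:l\le N\}$. Set $f^\omega=f(1+\frac12\sum_i\omega_i)$. This density belongs to $\mathcal N(f)$ and is a combination of $s$ functions of the dictionary. Moreover,
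\[
\nd{f^\omega-f^{\omega'}}^2\ge\frac{\Psi_f(t)}{2s'}\,\#\{i:\omega_i\ne\omega_i'\},\qquad
\mathrm{KL}(f^\omega,f)\le\int\frac{(f^\omega-f)^2}f=\frac t4 .
\]
The mutual information between $\omega$ and the sample is thus at most $nt/4\le s'\log(2N)/4$.

Let $f^{\hat\omega}$ be the nearest of these densities to $\tilde f$, and let $\bar e$ be the average over $i$ of $\P(\hat\omega_i\ne\omega_i)$. Denote by $H$ the binary entropy. Subadditivity of conditional entropy, Fano's inequality for each coordinate and concavity of $H$ give
\[
H(\bar e)+\bar e\log(2N)\ge\tfrac34\log(2N).
\]
As $H(1/10)<\frac12\log2$, this forces $\bar e>1/10$. Since $\nd{f^{\hat\omega}-f^\omega}\le2\nd{\tilde f-f^\omega}$, the average risk of $\tilde f$ is at least $\Psi_f(t)/80$. Now $2N\ge\max(2,M/s)$ and $s\le2s'$, so $s\log(eM/s)\le5s'\log(2N)$. We conclude with \eqref{concave}.

\emph{Second part.} Take $t=\min(1,q/n)$ and cut $A$ into two cells. Let $r$ be equal to $1$ on the first, to $-1$ on the second and to $0$ elsewhere, and set $f_\pm=f(1\pm r/2)$. Then
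\[
\nd{f_+-f_-}^2=\Psi_f(q/n),\qquad n\,\mathrm{KL}(f_+,f_-)=\tfrac12nt\log3\le q .
\]
By the Bretagnolle--Huber inequality \cite[Lemma~2.6]{tsy}, the two error probabilities of any test between $f_+$ and $f_-$ have sum at least $e^{-q}/2$. We apply this to the test that selects the density nearest to $\tilde f$. When this test errs, $\nd{\tilde f-f_0}^2\ge\Psi_f(q/n)/4$. \qed

\begin{thebibliography}{99}
\bibitem{bm} D. Bartl and S. Mendelson. Uniform mean estimation via generic chaining. arXiv:2502.15116, 2025.
\bibitem{bellec} P. C. Bellec. Optimal exponential bounds for aggregation of density estimators. \emph{Bernoulli} 23 (2017), 219--248.
\bibitem{blt} P. C. Bellec, G. Lecu\'e and A. B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46 (2018).
\bibitem{blr} K. Bertin, E. Le Pennec and V. Rivoirard. Adaptive Dantzig density estimation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011), 43--74. Statements are numbered as in arXiv:0905.0884.
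\bibitem{brt} P. J. Bickel, Y. Ritov and A. B. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. \emph{Ann. Statist.} 37 (2009).
\bibitem{birge} L. Birg\'e. Model selection for density estimation with $\mathbb L_2$-loss. \emph{Probab. Theory Related Fields} 158 (2014). arXiv:0808.1416.
\bibitem{btwb} F. Bunea, A. B. Tsybakov, M. H. Wegkamp and A. Barbu. SPADES and mixture models. \emph{Ann. Statist.} 38 (2010).
\bibitem{ct} E. Cand\`es and T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. \emph{Ann. Statist.} 35 (2007).
\bibitem{drz} D. Dai, P. Rigollet and T. Zhang. Deviation optimal learning using greedy $Q$-aggregation. \emph{Ann. Statist.} 40 (2012).
\bibitem{dt} A. S. Dalalyan and A. B. Tsybakov. Mirror averaging with sparsity priors. \emph{Bernoulli} 18 (2012), 914--944.
\bibitem{kneip} A. Kneip. Ordered linear smoothers. \emph{Ann. Statist.} 22 (1994).
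\bibitem{klt} V. Koltchinskii, K. Lounici and A. B. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Ann. Statist.} 39 (2011).
\bibitem{lo} M. Lerasle and R. I. Oliveira. Robust empirical mean estimators. arXiv:1112.3914, 2011.
\bibitem{lm} G. Lugosi and S. Mendelson. Near-optimal mean estimators with respect to general norms. \emph{Probab. Theory Related Fields} 175 (2019).
\bibitem{rt} P. Rigollet and A. B. Tsybakov. Exponential screening and optimal rates of sparse estimation. \emph{Ann. Statist.} 39 (2011).
\bibitem{tib} R. Tibshirani. Regression shrinkage and selection via the lasso. \emph{J. Roy. Statist. Soc. Ser. B} 58 (1996).
\bibitem{tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}

\end{document}
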